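# Certified Renormalization of Response in Physical Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The edge-response renormalization group (ERRG) coarse-grains physical networks according to their response. Its accuracy is known only numerically, its spectra require a time rescaling, and it creates spurious floppy modes in elastic networks. Here we construct a deterministic flow that also renormalizes the edge weights, and prove that it has none of these shortcomings. Any linear reciprocal network, scalar or mechanical, reduces to $O(d_\Lambda/\varepsilon^2)$ edges and degrees of freedom, where $d_\Lambda=\sum_k\Lambda/(\Lambda+\lambda_k)$ is a smoothed count of modes slower than $\Lambda$. All relaxation rates and the full response up to frequency $\Lambda$ are kept to relative error $O(\varepsilon)$, with no time rescaling and no new zero modes. The edge count is optimal in the worst case, and one parameter-free flow attains it at every $\Lambda$ up to a logarithm in the error. For $d$ static loads we obtain $O(d/\varepsilon^2)$ edges, improving the $O(d\log d/\varepsilon^2)$ bound of Li and Schild. We also prove that no scheme that only sums weights, including ERRG, can have such a guarantee.

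## The problem of accuracy in network renormalization

A renormalization step removes degrees of freedom and compensates by changing the couplings that remain. On a lattice, symmetry suggests how to do both. A disordered network offers no such guide, and recent schemes use dynamics to decide which nodes belong together [1–3].

You *et al.* [1] introduced ERRG, which contracts edges according to their response to a dipolar load and sums the weights between the resulting supernodes. On synthetic, nanowire and aerogel networks they observe substantial compression, and a collapse of the slow spectrum after time is rescaled by a factor $\tau^*$. They give no error bound, and they report that their mechanical networks lose rigidity along the flow.

Other approaches supply parts of a theory. Loukas [4] bounds the eigenvalues of a coarsened graph, yet leaves open how small a graph is attainable at a given error. Bravo-Hermsdorff and Gunderson [5] combine contraction, deletion and reweighting to preserve the Green's function on average, yet their error estimate assumes uncorrelated steps. Li and Schild [6] prove that these moves preserve the static response to any $d$-dimensional space of loads with $O(d\log d/\varepsilon^2)$ edges. This is the best such bound we know, yet it does not control other loads and so cannot exclude spurious slow modes. Fornace and Lindsey [7] bound the dynamical error of a compressed Markov chain, yet their bound for reductions that remain Markov chains carries a factor proportional to the number of retained states. Sparsification achieves linear size [8–10] and can be tuned to slow dynamics [11], but keeps every node.

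Here we give a flow with a guarantee on both size and dynamics, for arbitrary weights and geometry. We use the edge moves of Refs. [5,6] and a barrier potential in the tradition of Ref. [8]. The new ingredient is a rule under which every move either lowers the potential or eliminates an edge at only second-order cost. All results are analytical, and the proofs are in the Supplementary Information (SI).

## Certified renormalization framework

### Reduced networks and edge moves

We consider the setting of Ref. [1],
$$
\Gamma\dot u+Lu=f,\qquad L=\sum_e w_e\,b_eb_e^\top ,
$$
with $N$ nodes, $N_e$ edges, weights $w_e>0$ and a positive definite drag matrix $\Gamma$. The number $b_e^\top u$ is a potential drop in a scalar network and a bond extension in a mechanical one.

Let $0<\lambda_1\le\dots\le\lambda_r$ be the nonzero rates, with $L\phi_k=\lambda_k\Gamma\phi_k$ and $\Gamma$-orthonormal modes $\phi_k$ spanning a space $\mathcal V$. The Green's function is
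$$
G(s)=\sum_k\frac{\phi_k\phi_k^\top}{\lambda_k+s},\qquad G=G(0).
$$

In a **reduced network**, each edge is *active* with a new weight $w'_e>0$, *deleted*, or *locked*. Locking imposes the constraint $b_e^\top u=0$. Let $\mathcal U\subseteq\mathcal V$ be the subspace obeying all locks, and let $L'$ be the sum of $w'_eb_eb_e^\top$ over the $m$ active edges. We require $L'$ to be positive definite on $\mathcal U$, so $\dim\mathcal U\le m$. If the columns of $Q$ form a basis of $\mathcal U$, the reduced response on the original nodes is
$$
G'(s)=Q\,[Q^\top(L'+s\Gamma)Q]^{-1}Q^\top,\qquad G'=G'(0).
$$
For a connected scalar network, this describes at most $m+1$ connected supernodes with summed drags, as in ERRG. Only the rule for the edge weights differs.

The Green's function is nonlinear in the weights, but a change to one edge moves it along a straight line. With leverage score $l_e=w'_eb_e^\top G'b_e\in[0,1]$,
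$$
w'_e\to w'_e\,\frac{1-\xi(1-l_e)}{1+\xi l_e}
\quad\Longrightarrow\quad
G'\to G'+\xi\,w'_e\,G'b_eb_e^\top G' . \tag{1}
$$
The value $\xi=-1/l_e$ locks the edge, and $\xi=1/(1-l_e)$ deletes it. One of these always has $|\xi|\le2$.

We specify what must be preserved by **monitors**. A monitor is a matrix $Z=F^\top G'F$, where the columns of $F$ are fixed loads, or the trace of such a matrix regarded as a $1\times1$ matrix. Define $v_e=\sqrt{w'_e}\,F^\top G'b_e$ in the first case, and let $v_e$ be the length of this vector in the second. In both cases (SI A),
$$
Z=\sum_{e\ \mathrm{active}}v_ev_e^\top,\qquad\text{and move (1) gives}\quad Z\to Z+\xi v_ev_e^\top . \tag{2}
$$

### Implementation via relaxation and elimination

Take finitely many monitors $Z_j$ with tolerances $\varepsilon_j\in(0,1]$ and starting values $Z_j^0$ satisfying $\|Z_j^0\|\le1$. Fix
$$
D\ge\max\Big\{1,\ \sum_j \frac{\operatorname{tr}Z_j^0}{\varepsilon_j^{2}}\Big\}.
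$$
Write $A_j=Z_j-Z_j^0$ for the accumulated errors and $Y_j=A_j/(\theta\varepsilon_j)$, where the barrier $\theta$ starts at $\theta_0=e^{-1/2}$. The flow is guided by the potential
$$
\Psi=\sum_j\frac{\operatorname{tr}Z_j-\ln\det(I-Y_j^2)}{\varepsilon_j^{2}}+4D\ln\frac{\theta}{\theta_0}. \tag{3}
$$
With $a^\pm_{j,e}=v_{j,e}^\top(\theta\varepsilon_jI\mp A_j)^{-1}v_{j,e}$, each active edge has a score $\sigma_e$ and a slope $g_e=\partial\Psi/\partial\xi$:
$$
\sigma_e=\sum_j\frac{a^+_{j,e}+a^-_{j,e}}{\varepsilon_j},\qquad
g_e=\sum_j\frac{|v_{j,e}|^2+a^+_{j,e}-a^-_{j,e}}{\varepsilon_j^2}.
$$
While $m>\lceil2400D\rceil$, repeat the following steps.

1. **Adjust the barrier.** If $T=\sum_j\varepsilon_j^{-2}\operatorname{tr}[Y_j^2(I-Y_j^2)^{-1}]$ exceeds $2D$, raise $\theta$ until $T=2D$.
2. **Select an edge.** Take the active edge $e$ with the smallest score, and set $\rho_m=20D/m$.
3. **Relax or eliminate.** If $|g_e|>\rho_m^2$, reweight $e$ with $\xi=-\tfrac12\operatorname{sgn}g_e$. Otherwise lock $e$ if $l_e\ge\frac12$, and delete it if $l_e<\frac12$.

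Removing a parameter only where the gradient nearly vanishes is familiar from the pruning of neural networks [12]. Here it makes an elimination cost $O(D^2/m^2)$, which is summable over the whole flow.

**Theorem 1.** *Started from any network or reduced network, the flow reaches at most $\lceil2400D\rceil$ active edges within $N_e+N_e^2/50$ moves. Every network along the way satisfies $\|Z_j-Z_j^0\|\le\varepsilon_j$ for all $j$.*

For a $d$-dimensional space of balanced loads, choose a basis $F$ with $F^\top GF=I$. Theorem 1 then preserves $f^\top Gf$ within a factor $1\pm\varepsilon$ for every load in that space, using $O(d/\varepsilon^2)$ edges. This removes the logarithm from Theorem 1.2 of the arXiv version of Ref. [6], its main existence result, and makes the construction deterministic.

## Renormalized weights preserve dynamics across scales

### Slow modes and driven response

To control all loads at once, we fix a cutoff rate $\Lambda$ and define
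$$
d_\Lambda=\sum_k\frac{\Lambda}{\Lambda+\lambda_k}.
$$
Effective dimensions of this kind also govern regularized sparsification of linear sums of matrices [13,14]. We write $\|B\|_\Gamma=\|\Gamma^{1/2}B\Gamma^{1/2}\|$, and denote the impulse response by $K(t)=\sum_ke^{-\lambda_kt}\phi_k\phi_k^\top$. Primes refer to the reduced network.

**Theorem 2.** *For any network, any $\Lambda\ge\lambda_1$ and any $0<\varepsilon\le1/4$, the flow produces a reduced network with at most $\lceil2400\,d_\Lambda/\varepsilon^2\rceil$ active edges such that*
$$
-\varepsilon\,(G+\Lambda^{-1}\Gamma^{-1})\preceq G'-G\preceq\varepsilon\,(G+\Lambda^{-1}\Gamma^{-1}). \tag{4}
$$
*Equation (4) implies the following.*

*(i) For every $k$, with $\lambda'_k=\infty$ if the reduced network has fewer than $k$ nonzero modes,*
$$|\lambda_k/\lambda'_k-1|\le\varepsilon\,(1+\lambda_k/\Lambda).$$

*(ii) For $\operatorname{Re}s\ge0$ and $|s|\le\Lambda$,*
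$$\|G'(s)-G(s)\|_\Gamma\le6\varepsilon\,\|G(s)\|_\Gamma .$$

*(iii) For every $t>0$,*
$$\|K'(t)-K(t)\|_\Gamma\le3\varepsilon\,[1+4/(\Lambda t)].$$

By (i), all rates below the cutoff are kept within $2\varepsilon$ and no spurious slow mode appears. In particular, the rescaling factor $\tau^*=\lambda_1/\lambda_1'$ of Ref. [1] stays within $2\varepsilon$ of one. Parts (ii) and (iii) control the spatial response field for arbitrary loading.

The initial score is directly measurable. With the edge response $\mathcal G_e(s)=b_e^\top G(s)b_e$,
$$
\sigma_e\propto w_e\,[\mathcal G_e(0)-\mathcal G_e(\Lambda)],\qquad
\sum_ew_e\,[\mathcal G_e(0)-\mathcal G_e(\Lambda)]=d_\Lambda . \tag{5}
$$
It is thus the difference of two shifted steady-state measurements of the kind proposed in Ref. [1]. For small $\Lambda$ it is proportional to $l_e\tau_e$, where $\tau_e=-\partial_s\ln\mathcal G_e|_{s=0}$. This is the edge cost of Ref. [5], whereas ERRG uses $w_e\tau_e$.

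The attainable compression depends on the spectral dimension $d_s$. Suppose $\lambda_j\ge c\,\lambda_k(j/k)^{2/d_s}$ for all $j>k$. Then $d_{\lambda_k}\le k+c^{-1}\sum_{j>k}(k/j)^{2/d_s}$, and keeping the $k$ slowest modes takes the following sizes.

| Spectral dimension | Edges and degrees of freedom |
|---|---|
| $d_s<2$ | $O(k/\varepsilon^2)$ |
| $d_s=2$ | $O(k[1+\ln(r/k)]/\varepsilon^2)$ |
| $d_s>2$ | $O(k\,(r/k)^{1-2/d_s}/\varepsilon^2)$ |

Here $r=O(N)$ is the total number of nonzero modes.

### A single flow for all scales

A renormalization hierarchy should not need its final scale to be chosen in advance. Because the costs of different monitors add in Theorem 1, the cutoff can be removed.

**Theorem 3.** *There is an absolute constant $C$ such that every network has a single nested sequence of reduced networks with the following property. For every $\Lambda\ge\lambda_1$ and every integer $m$ with $Cd_\Lambda\le m\le N_e$, the member with $m$ active edges satisfies Eq. (4) with*
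$$
\varepsilon=C\sqrt{d_\Lambda/m}\;\ln(m/d_\Lambda).
$$

Nested means that locks and deletions are never undone. Each level is therefore accurate at all the scales it resolves, with a bound that improves toward slower scales.

### Central-force mechanical networks

Nothing above assumes that $u$ is scalar. In a spring network a locked bond becomes an inextensible bar, so locking removes one degree of freedom and leaves the node positions unchanged. The reduced network is a linkage with $m$ springs and at most $m$ degrees of freedom besides its zero modes. Replacing $\Gamma$ by the mass matrix turns Theorem 2(i) into a bound on squared vibration frequencies.

The zero modes are exactly those of the original network. Each original zero mode satisfies all locks and stretches no spring, and $L'$ remains positive definite on $\mathcal U$. An infinitesimally rigid network therefore stays so at every level, and Theorem 2(i) also excludes new near-zero modes. This provides the rigidity-preserving coarse graining that Ref. [1] found to be missing.

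### Limits of compression

The sizes in Theorems 1 and 2 cannot be improved in general.

**Proposition 4.** *Let $\varepsilon\le1/10$ and let $d\ge\varepsilon^{-2}$ be an integer.*

*(a) Some scalar network has a monitor of norm $1$ and trace $d$ for which tolerance $\varepsilon$ requires at least $d/(8\varepsilon^2)$ active edges and as many supernodes.*

*(b) On the complete graph with $d+1$ nodes and $\Lambda=\lambda_1$, Eq. (4) requires at least $d_\Lambda/(25\varepsilon^2)$ active edges.*

Renormalizing the weights is also essential.

**Proposition 5.** *For every $N\ge4$ there is a path with $N$ nodes, unit weights, nonuniform drags and $d_{\lambda_2}<2$ with the following property. Every contraction into $n\ge3$ connected supernodes, with summed weights and drags, changes $\lambda_2/\lambda_1$ by a factor greater than $(N-2)/n$.*

A time rescaling cancels in this ratio. On these paths ERRG needs $n=\Omega(N)$ supernodes to collapse even two eigenvalues, whatever score it uses. Theorem 2 needs $O(\varepsilon^{-2})$, independently of $N$.

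## Implications for network renormalization

These results turn response-based coarse graining into a controlled approximation. The spectrum alone determines a number of edges that suffices to reproduce a network up to a given frequency, and the same construction covers transport and elasticity.

They also bear on the exponent $\alpha=d\ln\tau^*/d\ln\eta$ of Ref. [1], where $\eta$ is the fraction of nodes retained. On a periodic cubic lattice in $\nu$ dimensions, summing over blocks of side $b$ gives weights $b^{\nu-1}$ and drags $b^\nu$. At long wavelengths $\tau^*=1/b$ and $\eta=b^{-\nu}$, so $\alpha=1/\nu$, although the dynamical exponent is $2$ for every $\nu$. Along our flow on the same lattice, $\tau^*$ stays near one. Thus $\alpha$ describes the blocking rule as well as the network.

Several limitations remain. The constants are large and unoptimized, so the size bounds are asymptotic and give no useful guarantee for the samples of Ref. [1] at 10% accuracy. We have not tested the flow numerically. It takes polynomially many steps of dense linear algebra, so it is slower than ERRG. In mechanical networks the bars remain as constraints, and the reduced mass matrix can be dense. Finally, for $d_s>2$ our bound still grows sublinearly with $N$, and we do not know whether geometric assumptions can remove this growth.

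## Supplementary Information

### A. Single-edge identities

These identities are standard for scalar graphs [5,6]. We check that they hold for general $b_e$ and in the presence of locks.

The definition of $G'$ gives $G'L'G'=G'$, that is,
$$
\sum_{e\ \mathrm{active}}w'_e\,G'b_eb_e^\top G'=G'.
$$
Multiplying by $F^\top$ and $F$, and taking the trace if required, gives the sum rule in Eq. (2). Also $0\le l_e\le1$, because $w'_eb_eb_e^\top\preceq L'$.

Replace $w'_e$ by $(1+x)w'_e$. The matrix $Q^\top L'Q$ stays positive definite exactly when $1+xl_e>0$. The Sherman–Morrison formula then gives the update (1) with $\xi=-x/(1+xl_e)$, or equivalently $x=-\xi/(1+\xi l_e)$. The flow uses three cases.

- **Reweighting.** For $|\xi|=\frac12$, the numerator and denominator in Eq. (1) are both at least $\frac12$. The new weight is positive and finite.
- **Deletion.** For $l_e<\frac12$, the choice $x=-1$ preserves positive definiteness and gives $\xi=1/(1-l_e)\le2$.
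- **Locking.** For $l_e\ge\frac12$, minimizing $\frac12u^\top L'u-f^\top u$ on $\mathcal U$ subject to $b_e^\top u=0$ gives
$$u=G'f-G'b_e\,\frac{b_e^\top G'f}{b_e^\top G'b_e}.$$
This is Eq. (1) with $\xi=-1/l_e\ge-2$. Positive definiteness passes to the smaller subspace, on which edge $e$ stores no energy.

Every move therefore yields a reduced network and changes each monitor as in Eq. (2).

### B. Proof of Theorem 1

Let $m_0$ be the starting number of active edges and $m_*=\lceil2400D\rceil$. If $m_0\le m_*$ there is nothing to prove. Otherwise we show by induction that, throughout the flow,
$$
\|Y_j\|<1\ \text{ for all }j,\qquad \theta\ge\theta_0,\qquad
\Psi\le D+6\sum_{n=m+1}^{m_0}\rho_n^2 . \tag{6}
$$
This holds initially, when all $Y_j=0$ and $\Psi\le D$.

**Consequences of the invariant.** For $m\ge m_*$,
$$
6\sum_{n>m}\rho_n^2=2400D^2\sum_{n>m}\frac1{n^2}\le\frac{2400D^2}{m_*}\le D,
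$$
so $\Psi\le2D$. The trace, determinant and barrier terms in Eq. (3) are each nonnegative. Hence
$$
\sum_j\varepsilon_j^{-2}\operatorname{tr}Z_j\le2D,\qquad \theta\le\theta_0e^{1/2}=1 .
$$
It follows that $\|A_j\|<\theta\varepsilon_j\le\varepsilon_j$, which is the claimed accuracy, and that $\|Z_j\|\le2$.

**Step 1 preserves the invariant.** Differentiation gives $\partial\Psi/\partial\ln\theta=4D-2T$, and $T$ decreases continuously to zero as $\theta$ grows. Raising $\theta$ while $T>2D$ therefore lowers $\Psi$ and each $\|Y_j\|$. Afterwards $T\le2D$.

**Step 2 finds a small score.** We have
$$
(\theta\varepsilon_jI-A_j)^{-1}+(\theta\varepsilon_jI+A_j)^{-1}
=\frac{2}{\theta\varepsilon_j}\Big[I+Y_j^2(I-Y_j^2)^{-1}\Big].
$$
Summing the scores with Eq. (2),
$$
\sum_e\sigma_e
=\frac2\theta\sum_j\frac{\operatorname{tr}Z_j+\operatorname{tr}[Z_jY_j^2(I-Y_j^2)^{-1}]}{\varepsilon_j^2}
\le\frac{2}{\theta_0}(2D+2T)\le12\sqrt e\,D<20D .
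$$
The selected edge thus has $\sigma_e\le\rho_m<1/120$. Each $a^\pm_{j,e}$ is nonnegative and at most $\varepsilon_j\sigma_e<1/120$.

**Step 3 preserves the invariant.** We drop the index $e$. Every move has $|\xi|\le2$, so $|\xi|a_j^\pm<1/60$. The matrices $\theta\varepsilon_jI\mp(A_j+\xi v_jv_j^\top)$ therefore remain positive definite, which keeps $\|Y_j\|<1$.

Factor $I-Y_j^2=(I-Y_j)(I+Y_j)$ and apply the matrix determinant lemma to each factor. The exact change of the potential is
$$
\Delta\Psi=\sum_j\frac{\xi|v_j|^2-\ln(1-\xi a_j^+)-\ln(1+\xi a_j^-)}{\varepsilon_j^2}.
$$
Since $-\ln(1-y)\le y+y^2$ for $|y|\le\frac12$,
$$
\Delta\Psi\le g\xi+\xi^2\sum_j\frac{(a_j^+)^2+(a_j^-)^2}{\varepsilon_j^2}
\le g\xi+\xi^2\sigma^2\le g\xi+\xi^2\rho_m^2 .
$$
There are two cases.

- If $|g|>\rho_m^2$, the edge is reweighted and $\Delta\Psi\le-\rho_m^2/2+\rho_m^2/4=-\rho_m^2/4$.
- If $|g|\le\rho_m^2$, the edge is eliminated, $m$ decreases by one, and $\Delta\Psi\le2\rho_m^2+4\rho_m^2=6\rho_m^2$.

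In both cases Eq. (6) persists.

**Termination.** There are at most $N_e$ eliminations, and together they raise $\Psi$ by at most $D$. The potential starts at no more than $D$ and is nonnegative. Each reweighting lowers it by at least $100D^2/N_e^2$. There are therefore at most $N_e^2/(50D)\le N_e^2/50$ reweightings. ∎

### C. Proof of Theorem 2

**The monitor.** Define
$$
X=\Gamma^{1/2}G\Gamma^{1/2},\qquad X'=\Gamma^{1/2}G'\Gamma^{1/2},\qquad S=X+\Lambda^{-1}I .
$$
The nonzero eigenvalues of $X$ and $X'$ are $1/\lambda_k$ and $1/\lambda_k'$. Choose $F=\Gamma^{1/2}S^{-1/2}$, so that $Z=S^{-1/2}X'S^{-1/2}$.

The starting value of $Z$ has nonzero eigenvalues $\Lambda/(\Lambda+\lambda_k)$. Its norm is below one and its trace is $d_\Lambda\ge\frac12$. Theorem 1 with $D=d_\Lambda/\varepsilon^2$ gives
$$
X'-X=S^{1/2}AS^{1/2},\qquad\|A\|\le\varepsilon, \tag{7}
$$
which is equivalent to Eq. (4).

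At the start of the flow $\sigma_e\propto|v_e|^2$, and
$$
|v_e|^2=w_e\sum_k\frac{(b_e^\top\phi_k)^2}{\lambda_k^2\,(\lambda_k^{-1}+\Lambda^{-1})}
=w_e\sum_k(b_e^\top\phi_k)^2\Big(\frac1{\lambda_k}-\frac1{\lambda_k+\Lambda}\Big).
$$
Together with Eq. (2), this proves Eq. (5).

**Part (i).** Equation (7) gives
$$
(1-\varepsilon)X-\frac{\varepsilon}{\Lambda}I\preceq X'\preceq(1+\varepsilon)X+\frac{\varepsilon}{\Lambda}I .
$$
By the min–max principle, $|1/\lambda_k'-1/\lambda_k|\le\varepsilon(1/\lambda_k+1/\Lambda)$. Multiplying by $\lambda_k$ proves (i).

**A resolvent bound.** Expanding in modes gives $\Gamma^{1/2}G(s)\Gamma^{1/2}=X(I+sX)^{-1}$, and likewise for $G'(s)$. For $s$ off the negative real axis, the difference of these two matrices is
$$
(I+sX')^{-1}(X'-X)(I+sX)^{-1}.
$$
Insert Eq. (7). It also implies $S\preceq(1-\varepsilon)^{-1}(X'+\Lambda^{-1}I)$, which we use to bound $\|(I+sX')^{-1}S^{1/2}\|$. The result is
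$$
\|G'(s)-G(s)\|_\Gamma\le\frac{\varepsilon}{\sqrt{1-\varepsilon}}\,\max_x h(x),
\qquad h(x)=\frac{x+\Lambda^{-1}}{|1+sx|^2}, \tag{8}
$$
where $x$ ranges over the eigenvalues of $X$ and $X'$.

**Part (ii).** By (i) and $\Lambda\ge\lambda_1$, these eigenvalues lie in $[0,3/(2\lambda_1)]$. For $\operatorname{Re}s\ge0$ we have $|1+sx|^2\ge1+|s|^2x^2\ge\max\{1,(1+|s|x)/2\}$. With $|s|\le\Lambda$,
$$
h(x)\le\frac{2x}{1+|s|x}+\frac1\Lambda\le\frac{3}{\lambda_1+|s|}+\frac{2}{\lambda_1+|s|}\le5\,\|G(s)\|_\Gamma .
$$
Since $5/\sqrt{1-\varepsilon}<6$, Eq. (8) proves (ii).

**Part (iii).** We pass to the time domain by contour integration, as in Ref. [7]. Write
$$
K(t)=\frac1{2\pi i}\int e^{st}G(s)\,ds,
$$
and likewise for $K'$. The contour consists of the arc $|s|=1/t$, $|\arg s|\le2\pi/3$, and the two rays $\arg s=\pm2\pi/3$, $|s|\ge1/t$.

On this contour $|1+sx|\ge(1+|s|x)/2$, so $h(x)\le1/|s|+4/\Lambda\le t+4/\Lambda$. Moreover,
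$$
\frac1{2\pi}\int|e^{st}|\,|ds|\le\frac1t\Big(\frac{2e}{3}+\frac{2}{\pi\sqrt e}\Big)<\frac{2.2}{t}.
$$
Since $2.2/\sqrt{1-\varepsilon}<3$, Eq. (8) proves (iii). ∎

### D. Proof of Theorem 3

We halve the edge count in stages and sum the errors, as is customary in sparsification [9,10]. Monitoring traces keeps the effective dimensions from growing between stages.

**Scales.** The function $d_\Lambda$ increases continuously from $0$ to $r$. For each integer $j\ge0$ with $2^j<r$, define $\Lambda_j$ by $d_{\Lambda_j}=2^j$, and let $Z_j$ be the monitor of SI C at this cutoff.

For $2^j\ge r$, set $\Lambda_j=\infty$ and take $S=X$, inverted on its range. This range contains that of $X'$, because $\mathcal U\subseteq\mathcal V$. In all cases the loads are fixed by the original network, on which $\|Z_j\|\le1$ and $\operatorname{tr}Z_j\le2^j$.

**Stages.** Let $\delta_n=100\,n\,2^{-n/2}$, and fix an integer $n_*\ge12$ with $\sum_{n\ge n_*}\delta_n\le\frac12$. Run stages $i=i_0,i_0-1,\dots,n_*$, where $2^{i_0}<N_e\le2^{i_0+1}$.

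Stage $i$ applies Theorem 1 to the current network with $D=2^i/2400\ge1$. For each $0\le j\le i-n_*$ it uses the two monitors
$$
Z_j/2\qquad\text{and}\qquad2^{-j-1}\operatorname{tr}Z_j,
$$
both with tolerance $\delta_{i-j}$.

We check the hypotheses by induction. Scale $j$ was monitored in all earlier stages, which changed $Z_j$ in norm by at most $2\sum_{n\ge n_*}\delta_n\le1$ and changed its trace by at most $2^j$. Both monitors therefore have norm at most one, and their traces are at most $2^j$ and $1$. Finally,
$$
\sum_{j=0}^{i-n_*}\frac{2^j+1}{\delta_{i-j}^2}\le\frac{2^{i+1}}{10^4}\sum_{n\ge1}\frac1{n^2}<\frac{2^i}{2400}.
$$
Theorem 1 applies, and the stage ends with $2^i$ active edges.

**Errors.** Take as member $m$ the first network with $m$ active edges. Member $N_e$ is the original network. Any other member is reached during the stage with $2^i\le m<2^{i+1}$.

Given $\Lambda\ge\lambda_1$, let $j\ge0$ be the least integer with $2^j\ge d_\Lambda$. Then $\Lambda_j\ge\Lambda$, and $2^j\le2d_\Lambda$ because $d_\Lambda\ge\frac12$. If $m\ge2^{n_*+2}d_\Lambda$, then
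$$
i-j\ge\log_2\frac{m}{4d_\Lambda}\ge n_*,
$$
so scale $j$ has been monitored throughout. Its total error is at most
$$
2\sum_{n\ge i-j}\delta_n=O\Big(\sqrt{d_\Lambda/m}\,\ln(m/d_\Lambda)\Big).
$$
This gives Eq. (4) at cutoff $\Lambda_j$, and hence at the smaller cutoff $\Lambda$. ∎

### E. Proof of Proposition 4

We use a version of the known obstruction to sparsifying a complete graph [8].

**A counting bound.** Put $p=d+1$, let $c_e$ be the incidence vectors of the complete graph on $p$ nodes, and let $\Pi=p^{-1}\sum_ec_ec_e^\top$ be the projector orthogonal to constants. Suppose that $B=p^{-1}\sum_{e\in E'}x_ec_ec_e^\top$ has $m=|E'|$ terms and satisfies $\|B-\Pi\|\le\delta\le\frac14$, with $d\ge\delta^{-2}$. We claim that $m\ge d/(8\delta^2)$.

This is immediate if $m>pd/8$, so assume otherwise. Since $\operatorname{tr}B\ge3d/4$, we have $\sum_{E'}x_e\ge3pd/8$, and so $\sum_{E'}(x_e-1)\ge pd/4$. The off-diagonal entries of $B-\Pi$ give
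$$
\frac{2}{p^2}\sum_{E'}(x_e-1)^2\le\|B-\Pi\|_F^2\le d\delta^2 .
$$
By Cauchy–Schwarz, $(pd/4)^2\le mp^2d\delta^2/2$, which proves the claim.

**Part (a).** Take a unit-weight star with one leaf for each $c_e$. For $y\in\mathbb R^p$, let the load $Fy$ inject current $c_e^\top y/\sqrt p$ at leaf $e$ and remove the total at the center. Then $Z^0=\Pi$.

No edge of a tree can be deleted without creating a zero mode. A reduced network is therefore a star with $m+1$ supernodes, and its monitor is $B$ with $x_e=1/w_e'$. Apply the claim with $\delta=\varepsilon$.

**Part (b).** With unit weights and drags, all nonzero rates equal $p$, so $d_\Lambda=d/2$. On $\mathcal V$, Eq. (4) reads $(1-2\varepsilon)G\preceq G'\preceq(1+2\varepsilon)G$. Thus $G'$ has full rank on $\mathcal V$ and no edge is locked.

Inverting gives $\|L'/p-\Pi\|\le2\varepsilon/(1-2\varepsilon)\le5\varepsilon/2$. The claim with $\delta=5\varepsilon/2$ yields $m\ge d/(50\varepsilon^2)=d_\Lambda/(25\varepsilon^2)$. ∎

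### F. Proof of Proposition 5

Number the nodes $1,\dots,N$. Give nodes $1$, $2$ and $N$ drag $\mu$, and all others drag $1$.

On a path, the current through each edge is fixed by the load. Let $\mathbf 1_e$ indicate the nodes to the left of edge $e$. Let $\mu_e^-$ and $\mu_e^+$ be the total drags to its left and right, and $\mu_{\rm tot}$ their sum. Then
$$
X=\sum_ey_ey_e^\top,\qquad y_e=\Gamma^{1/2}\Big(\mathbf 1_e-\frac{\mu_e^-}{\mu_{\rm tot}}\mathbf 1\Big).
$$
Contraction with summed weights and drags removes the terms of the contracted edges and leaves the others unchanged. The inverse rates are therefore the eigenvalues of the Gram matrix of the surviving $y_e$. Its entries are $\mu_e^-\mu_f^+/\mu_{\rm tot}$ when $e$ equals $f$ or lies to its left.

Multiply this matrix by $3/\mu$ and let $\mu\to\infty$. The entries coupling the edge $(1,2)$ to another edge tend to $1$, and all other entries tend to $2$.

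**If the edge $(1,2)$ survives**, together with $p=n-2\ge1$ others, the limit has rank two. Its nonzero eigenvalues are those of
$$
\begin{pmatrix}2&\sqrt p\\ \sqrt p&2p\end{pmatrix}.
$$
Their ratio $\kappa_p\ge1$ obeys $\kappa_p+1/\kappa_p=(4p+2+4/p)/3$. Hence $\kappa_p\ge3$ and
$$
\frac{4p}{3}<\kappa_p<\frac{4(p+2)}{3}.
$$
The original path has $p=N-2$, so in the limit the contraction lowers $\lambda_2/\lambda_1$ by the factor $\kappa_{N-2}/\kappa_{n-2}>(N-2)/n$.

**If the edge $(1,2)$ is contracted**, the limit has rank one. Then $\lambda_2'/\lambda_1'\to\infty$, while $\lambda_2/\lambda_1$ stays bounded.

There are finitely many contractions, so one sufficiently large $\mu$ works for all of them. For the original path, $\lambda_2/\lambda_k\to0$ for every $k\ge3$. Thus $d_{\lambda_2}$ tends to a limit below $3/2$, and is below $2$ for large $\mu$. ∎
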